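\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\eps{\varepsilon}

\title{SMALL QUADRILATERALS IN PLANAR POINT SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least area of the convex hull of four among $n$ points in the unit square. Schmidt asked in 1972 whether this area is always $o(1/n)$. The best known upper bound has been $(2+o(1))/n$.

We lower the constant $2$ to $1/(2\pi)$ (Theorem~\ref{t:const}). We also show that a uniformly distributed counterexample to Schmidt's question would have abnormally few small triangles (Theorem~\ref{t:tri}). Hence the answer is positive whenever small triangles are as frequent as they are for random points (Corollary~\ref{c:tri}). As an application, we settle the question for all point processes invariant under the area-preserving affine group (Theorem~\ref{t:inv}). The proofs rest on a discrepancy bound for thin tubes of one width and many different lengths (Theorem~\ref{t:tubes}). For arbitrary point sets Schmidt's question remains open.
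\end{abstract}

\maketitle

\section*{Contents}

\noindent{\bf I. Main results}

\noindent 1. Quadrilaterals and point distributions

\noindent 2. Statements of the main results

\noindent 3. Applications to invariant point processes

\noindent{\bf II. Discrepancies in thin tubes}

\noindent 4. Preliminaries: Tubes and the packing condition

\noindent 5. Proof of Theorem 4.1

\noindent{\bf III. Close pairs, small triangles and quadrilaterals}

\noindent 6. Proof of Theorem 2.1

\noindent 7. Proof of Theorem 2.2

\noindent 8. Proof of Theorem 3.1

\noindent 9. Additional remarks

\noindent References

\section*{I. Main results}

\section{Quadrilaterals and point distributions}

This section fixes the notation, describes what is known, and reduces the problem to uniformly distributed sets.

Let $Q=[0,1]^2$ and $Q_0=[1/4,3/4]^2$. The area of a set $K$ is denoted by $|K|$. For a locally finite set $X\subset\R^2$ we put
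\[
\Delta(X)=\inf\{|\conv Y|:\ Y\subset X,\ \#Y=4\},
\]
and we consider the extremal quantity
\[
\Delta_n=\sup\{\Delta(P):\ P\subset Q,\ \#P=n\}.
\]

With three points in place of four, this is Heilbronn's triangle problem. There Roth \cite{R1} improved the trivial bound $O(1/n)$ to $o(1/n)$. Power savings were obtained by Roth \cite{R2}, by Koml\'os, Pintz and Szemer\'edi \cite{KPS}, and by Cohen, Pohoata and Zakharov \cite{CPZ1,CPZ2}, who reached $n^{-7/6+o(1)}$.

Much less is known for four points. Schmidt \cite{S} proved that $\Delta_n\ge cn^{-3/2}$, and this was improved by a factor $(\log n)^{1/2}$ in \cite{L,HS}; see the survey \cite[Sec.~4.8]{SS}. Cutting the square into strips gives $\Delta_n\le(3+o(1))/n$, and Schmidt asked whether
\begin{equation}\label{e:schmidt}
\Delta_n=o(1/n).
\end{equation}
Szemer\'edi asked whether at least the constant $3$ can be reduced. Gajjala and Ravi \cite{GR} did this by proving
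\begin{equation}\label{e:GR}
\Delta_n\le(2+o(1))/n .
\end{equation}
To our knowledge, \eqref{e:GR} is the best previous bound.

We shall often use the following elementary identity. A \emph{triangle} $T$ is a set of three distinct points, possibly collinear, and $|T|$ is the area of its convex hull. For any four-point set $Y$,
\begin{equation}\label{e:hull}
|\conv Y|=\frac12\sum_{T\subset Y}|T| .
\end{equation}

\begin{lemma}\label{l:count}
Let $\Delta(X)\ge\delta>0$ and let $K$ be a bounded convex set. Then $\#(X\cap K)\le3(1+|K|/\delta)$. If $|K|<\delta$, then $\#(X\cap K)\le3$.
\end{lemma}

\begin{proof}
The second statement holds by definition. For the first, cut $K$ by parallel lines into $\lfloor|K|/\delta\rfloor+1$ parts of equal area.
\end{proof}

We deal with sequences of sets $P\subset Q$ for which $n=\#P\to\infty$, and we omit the index of the sequence. A sequence is \emph{uniformly distributed} if the measures $n^{-1}\sum_{p\in P}\delta_p$ converge weakly to the Lebesgue measure on $Q$. It is an \emph{$\eta$-sequence} if, in addition, $\Delta(P)\ge\eta/n$ for all large $n$.

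\begin{lemma}\label{l:ud}
If $0<\eta<\eta^*=\limsup n\Delta_n$, then an $\eta$-sequence exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:count}, $\eta^*\le3$. Take a sequence with $n\Delta(P)\to\eta^*$, and divide $Q$ into $m^2$ equal closed squares. Suppose that, along a subsequence, one of them contains $n'\ge(1+c)n/m^2$ points, where $c>0$. Dilating this square by the factor $m$, we get sets $P'\subset Q$ with $n'\Delta(P')\ge(1+c)n\Delta(P)$. This contradicts the definition of $\eta^*$. So each square contains at most $(1+o(1))n/m^2$ points, and therefore exactly $(1+o(1))n/m^2$ points. Since $m$ is arbitrary, the sequence is uniformly distributed.
\end{proof}

Thus \eqref{e:schmidt} says that there is no $\eta$-sequence with $\eta>0$. Below, $C$ denotes positive constants that may change from line to line. They are absolute, except that they may depend on a fixed test function.

\section{Statements of the main results}

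Our first result holds for all point sets.

\begin{theorem}\label{t:const}
Any $n$ points in the unit square include four whose convex hull has area at most $(1+o(1))/(2\pi n)$. In other words,
\begin{equation}\label{e:const}
\limsup_{n\to\infty}n\Delta_n\le\frac1{2\pi}=0.159\ldots
\end{equation}
\end{theorem}

This improves \eqref{e:GR} by the factor $4\pi$. The proof is in Section~6. We find two points so close together that, as seen from a large family of thin ellipses, they act as one double point at the common centre. One of these ellipses then contains two more points.

We turn to the order of magnitude. Let $\mathcal S(P,s)$ be the set of triangles $T\subset P$ with $s/2<\diam T\le s$ and $|T|\le1/n$.

\begin{theorem}\label{t:tri}
Let $0<\eta\le1$, $0<\eps\le1$ and $0<s\le\eps^2$. For every $\eta$-sequence,
\begin{equation}\label{e:tri}
\limsup_{n\to\infty}\frac1{n^2s^2}\sum_{T\in\mathcal S(P,s)}\frac1{n|T|+\eps}\le C\eta^{-4},
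\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The proof is in Section~7. The essential feature of \eqref{e:tri} is that the bound does not depend on $\eps$. For independent uniform points the expectation of the normalized sum is of order $\log(1/\eps)$.

To express this differently, let $N(a,s)$ be the number of triangles $T\in\mathcal S(P,s)$ with $|T|\le a/n$, and put
\[
\vartheta(a)=\liminf_{s\to0}\,\liminf_{n\to\infty}\frac{N(a,s)}{n^2s^2},\qquad0<a\le1 .
\]
For independent uniform points the expectation of this ratio tends to $3\pi a/2$.

\begin{corollary}\label{c:tri}
For every $\eta$-sequence with $0<\eta\le1$ we have
\begin{equation}\label{e:int}
\int_0^1\frac{\vartheta(a)}{a^2}\,da\le C\eta^{-4}.
\end{equation}
Consequently, $\Delta(P)=o(1/n)$ for every uniformly distributed sequence for which this integral diverges. This is the case, for instance, if $\vartheta(a)\ge ca/\log(1/a)$ for some $c>0$ and all small $a$.
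\end{corollary}

\begin{proof}
The sum in \eqref{e:tri} is at least $\int_0^1N(a,s)(a+\eps)^{-2}\,da$. Apply Fatou's lemma as $n\to\infty$ and as $s\to0$, and then let $\eps\to0$. This gives \eqref{e:int}. If $n\Delta(P)$ does not tend to zero, then some subsequence is an $\eta$-sequence. Passing to a subsequence does not decrease $\vartheta$, so the integral converges.
\end{proof}

\section{Applications to invariant point processes}

The quantity $\Delta(X)$ is invariant under the group $G=SL_2(\R)\ltimes\R^2$ of affine maps that preserve area and orientation. It is therefore natural to pose Schmidt's question for random locally finite sets whose law is $G$-invariant. Examples are the Poisson process, the random affine lattice, and the random cut-and-project sets of Marklof and Str\"ombergsson \cite{MS}.

The action of $G$ on closed sets was used by Solan, Solomon and Weiss \cite{SSW} to answer a question of Gowers. They showed that a set which meets \emph{every} convex set of area one has arbitrarily many points in some convex set of area one. A set of positive density may miss convex sets of arbitrarily large area, so their result does not apply to it. For four points and $G$-invariant processes no such hypothesis is needed.

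\begin{theorem}\label{t:inv}
Let $X$ be a random locally finite subset of $\R^2$ with $G$-invariant law. Then, almost surely, either $X$ is empty or $X$ contains four-point sets whose convex hulls have arbitrarily small area.
\end{theorem}

We make no assumption on moments, mixing or correlation functions. The proof is in Section~8. It uses the invariance to show that small triangles are too frequent for \eqref{e:tri} to hold.

\section*{II. Discrepancies in thin tubes}

\section{Preliminaries: Tubes and the packing condition}

A \emph{tube} is a triple $E=(z,e,\ell)$ consisting of a centre $z\in\R^2$, a unit vector $e$ and a length $\ell>0$. We write $e^\perp$ for the rotation of $e$ by $\pi/2$. The coordinates of a point $x$ relative to $E$ are
\[
x_1=(x-z)\cdot e,\qquad x_2=(x-z)\cdot e^\perp .
\]
For a function $\psi(\xi,\zeta)$ on $\R^2$ and a width $W>0$ we put $\psi_{E,W}(x)=\psi(x_1/\ell,\,x_2/W)$.

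Fix a real smooth function $\psi$ supported in $[-1,1]^2$. The \emph{discrepancy} of an $n$-point set $P$ in the tube $E$ at width $W$ is
\begin{equation}\label{e:D}
D(E,W)=\frac1{n\ell W}\sum_{p\in P}\psi_{E,W}(p)-\int_{\R^2}\psi .
\end{equation}

Let $\T$ be a finite family of tubes, repetitions being allowed, and let $w>0$. For $E'=(z',e',\ell')\in\T$ and $K\ge1$, let $\T(E',K)$ consist of the tubes $E=(z,e,\ell)\in\T$ such that
\begin{equation}\label{e:near}
\begin{gathered}
\ell\le\ell',\qquad|e\cdot e'^\perp|\le Kw/\ell,\\
|(z-z')\cdot e'|\le4\ell',\qquad|(z-z')\cdot e'^\perp|\le Kw .
\end{gathered}
\end{equation}
We call $\T$ \emph{$(M,M')$-packed at width $w$} if, for all $E'\in\T$ and $K\ge1$,
\begin{equation}\label{e:pack}
\sum_{E\in\T(E',K)}\ell\le\ell'\min\{MK^{5/2},\,M'K^2\}.
\end{equation}
Every subfamily of a packed family is packed with the same constants.

\begin{theorem}\label{t:tubes}
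Let $P$ run through an $\eta$-sequence. Fix positive numbers $\omega,\ell_0,M,M',c$ and put $w=\omega/n$. For each $P$, let $\T$ be a family that is $(M,M')$-packed at width $w$ and whose tubes satisfy
\[
z\in Q,\qquad\dist(z,\partial Q)\ge2\ell,\qquad\ell\ge\ell_0,\qquad|D(E,w)|\ge c .
\]
Then
\begin{equation}\label{e:tubes}
\limsup_{n\to\infty}\frac1{n^2}\sum_{E\in\T}\ell\le\frac{CM}{c^2\omega^3},
\end{equation}
where $C$ depends only on $\psi$.
\end{theorem}

For tubes of a single length this is essentially Roth's orthogonality inequality \cite{R2}, now also known as the high--low inequality \cite{GSW,CPZ1}. Our proof follows Roth's scheme. What we need in addition is that the bound does not grow with the number of different lengths. This comes from \eqref{e:pack}, a condition of Carleson type similar to those used for tiles in time-frequency analysis; cf.\ \cite{LT}.

\section{Proof of Theorem 4.1}

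Put
\[
L=\sum_{E\in\T}\ell,\qquad B(W)=\min\{M(W/w)^{5/2},\,M'(W/w)^2\}.
\]

\begin{lemma}\label{l:orth}
Let $\Psi$ be a real smooth function supported in $[-1,1]\times[-2,2]$ such that $\int\Psi(\xi,\zeta)\,d\zeta=0$ for every $\xi$. If $w\le W\le\ell_0/2$ and $|c_E|\le1$, then
\begin{equation}\label{e:orth}
\Big\|\sum_{E\in\T}c_E\Psi_{E,W}\Big\|_{L_2}^2\le CWB(W)L,
\end{equation}
where $C$ depends only on $\Psi$.
\end{lemma}

\begin{proof}
Take $E,E'\in\T$ with $\ell\le\ell'$, and put $\sigma=|e\cdot e'^\perp|$. We first show that
\begin{equation}\label{e:inner}
\Big|\int\Psi_{E,W}\Psi_{E',W}\Big|\le C\ell W(1+\ell\sigma/W)^{-3}.
\end{equation}
For $\sigma\le W/\ell$ this follows from the size of the support of $\Psi_{E,W}$.

Let $\sigma>W/\ell$. We can write $\Psi=\partial_\zeta\Phi$, where $\Phi$ is smooth and supported in $[-1,1]\times[-2,2]$. Put $F=\Phi_{E,W}$ and $F'=\Phi_{E',W}$. Then $\Psi_{E,W}=W\partial_{e^\perp}F$ and $\Psi_{E',W}=W\partial_{e'^\perp}F'$. Both $e^\perp$ and $e'^\perp$ are linear combinations of $e$ and $e'$ with coefficients at most $1/\sigma$ in absolute value. Integrate by parts so that every derivative $\partial_e$ falls on $F$ and every derivative $\partial_{e'}$ falls on $F'$. The integral in \eqref{e:inner} becomes a combination of
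\[
\int(\partial_e^2F)F',\qquad\int(\partial_eF)(\partial_{e'}F'),\qquad\int F(\partial_{e'}^2F'),
\]
with coefficients at most $2W^2/\sigma^2$ in absolute value. Each integrand is at most $C\ell^{-2}$ in absolute value and is supported in a parallelogram of area $16W^2/\sigma$. This gives the bound $CW^4\ell^{-2}\sigma^{-3}$ and proves \eqref{e:inner}.

If the supports of $\Psi_{E,W}$ and $\Psi_{E',W}$ meet, then
\[
|(z-z')\cdot e'|\le3\ell',\qquad|(z-z')\cdot e'^\perp|\le4W+\ell\sigma .
\]
If also $1+\ell\sigma/W\le2^i$, then $E\in\T(E',2^{i+2}W/w)$. By \eqref{e:inner} and \eqref{e:pack}, the left side of \eqref{e:orth} is therefore at most
\[
CW\sum_{E'\in\T}\sum_{i\ge0}2^{-3i}\,2^{5i/2}B(W)\ell'\le CWB(W)L. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tubes}]
The function $\Psi(\xi,\zeta)=\psi(\xi,\zeta)-\frac12\psi(\xi,\zeta/2)$ satisfies the hypotheses of Lemma~\ref{l:orth}, and
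\[
D(E,W)-D(E,2W)=\frac1{n\ell W}\sum_{p\in P}\Psi_{E,W}(p).
\]
Let $w\le W\le\ell_0/2$. Let $c_E$ be the sign of this difference, and put $H=\sum_Ec_E\Psi_{E,W}$.

Consider a partial derivative $\partial^\gamma$ of order $|\gamma|\le2$. Since $W\le\ell$, the function $W^{|\gamma|}\partial^\gamma H$ is a sum of boundedly many functions of the form in \eqref{e:orth}. They have bounded coefficients, and their profiles are partial derivatives of $\Psi$, which again have zero integral in $\zeta$. Hence
\[
\sum_{|\gamma|\le2}W^{2|\gamma|}\|\partial^\gamma H\|_{L_2}^2\le CWB(W)L .
\]
Tile the plane by squares $S$ of side $W$. On each of them the Sobolev inequality gives
\[
\sup_S|H|^2\le CW^{-2}\sum_{|\gamma|\le2}W^{2|\gamma|}\int_S|\partial^\gamma H|^2 .
\]
By Lemma~\ref{l:count}, each square contains at most $3(1+nW^2/\eta)$ points of $P$. Thus
\[
\frac1n\sum_{p\in P}H(p)^2\le C\Big(\frac1{nW^2}+\frac1\eta\Big)WB(W)L .
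\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:step}
\sum_{E\in\T}\ell\,|D(E,W)-D(E,2W)|=\frac1{nW}\sum_{p\in P}H(p)
\le CL^{1/2}\Big(\frac{B(W)}{nW^3}+\frac{B(W)}{\eta W}\Big)^{1/2}.
\end{equation}
For $W=2^jw$, the two terms in the definition of $B(W)$ give, respectively,
\begin{equation}\label{e:two}
\frac{B(W)}{nW^3}\le n^2\,\frac{M2^{-j/2}}{\omega^3},\qquad
\frac{B(W)}{\eta W}\le n^2\,\frac{M'W}{\eta\omega^2}.
\end{equation}

Fix $0<\delta\le\ell_0$ and choose $J$ with $\delta/2<2^Jw\le\delta$. The functions $\psi_{E,2^Jw}$ are supported in $Q$. They are bounded and Lipschitz, uniformly in $E$ and $n$. By uniform distribution, $|D(E,2^Jw)|\le c/2$ for all $E\in\T$ once $n$ is large. Summing \eqref{e:step} over $W=2^jw$, $0\le j<J$, and using \eqref{e:two}, we obtain
\[
\frac c2\,L\le CnL^{1/2}\bigg(\Big(\frac M{\omega^3}\Big)^{1/2}+\Big(\frac{M'\delta}{\eta\omega^2}\Big)^{1/2}\bigg).
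\]
Letting $n\to\infty$ and then $\delta\to0$ gives \eqref{e:tubes}.
\end{proof}

\section*{III. Close pairs, small triangles and quadrilaterals}

\section{Proof of Theorem 2.1}

As in \cite{R2}, we begin with the tubes determined by close pairs of points. Let $0<u\le1/4$ and $a>0$. A \emph{$u$-pair} is an ordered pair $(p,q)$ of points of $P$ with $p\in Q_0$ and $u/2<|p-q|\le u$. Its tube and width are
\begin{equation}\label{e:pairtube}
E=\Big(p,\ \frac{q-p}{|q-p|},\ \frac18\Big),\qquad w=\frac a{nu}.
\end{equation}

\begin{lemma}\label{l:pairs}
For every $\psi$ and $c>0$ there is $c_1=c_1(\psi,c)>0$ with the following property. Let $0<\eta\le1$, $0<a\le\eta/10$ and $0<u\le c_1a^3$. Then in any $\eta$-sequence, for all large $n$, at least $u^2n^2/2$ of the $u$-pairs satisfy $|D(E,w)|<c$.
\end{lemma}

\begin{proof}
We check that the tubes \eqref{e:pairtube} are $(C,C)$-packed. Fix one of them, $E'$. Write the line through any $u$-pair as
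\[
(x-z')\cdot(e'^\perp\cos\theta+e'\sin\theta)=t,\qquad|\theta|\le\pi/2 .
\]
If its tube lies in $\T(E',K)$, then $|\theta|\le4\pi Kw$ and $|t|\le5Kw$. This range of $(\theta,t)$ is covered by $CK^2$ squares of side $w$. So it suffices to show that each square corresponds to at most three unordered pairs.

If two lines have their parameters in the same square, then each point of $Q$ on one line is within $3w$ of the other. Hence a triangle formed by one of the pairs and a point of another has area at most $\frac32uw=3a/(2n)$. By \eqref{e:hull}, two disjoint pairs would have a convex hull of area at most $3a/n$. Three pairs with a common point would have a convex hull of area at most $9a/(2n)$, because the fourth triangle has area at most the sum of the other three. Both bounds are less than $\eta/n$, so neither case occurs. A graph with no two disjoint edges and no vertex of degree three or more has at most three edges. This proves the packing condition.

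Apply Theorem~\ref{t:tubes} with $\omega=a/u$ to the tubes with $|D(E,w)|\ge c$. Their number is at most $(Cc^{-2}u^3a^{-3}+o(1))n^2$. By uniform distribution, the number of all $u$-pairs is $(3\pi u^2/16+o(1))n^2$. Since $3\pi/16>1/2$, the lemma follows if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Suppose that \eqref{e:const} fails. By Lemma~\ref{l:ud} there is an $\eta$-sequence with $1/(2\pi)<\eta\le1$. Fix $A$ with $1<A<2\pi\eta$.

On the open set $\Omega=\{(\xi,\zeta):|\zeta|<|\xi|<1\}$ consider the function
\[
\psi_0(\xi,\zeta)=\frac{\sqrt{1-\xi^2}}{|\xi|},\qquad\int_\Omega\psi_0=\pi .
\]
Choose a smooth function $\psi$ with compact support in $\Omega$ and a number $c>0$ such that
\[
0\le\psi\le\psi_0,\qquad\int\psi-c>\pi/A .
\]
There is $\kappa>0$ such that $|\xi|-|\zeta|\ge\kappa$ on $\supp\psi$. Put
\[
\Lambda=\frac{nw}8=\frac a{8u},\qquad\beta=\frac A{\pi\Lambda},\qquad\gamma=8u+\frac{\pi a}A .
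\]
We choose first $a$ and then $u$ so small that Lemma~\ref{l:pairs} applies and
\begin{equation}\label{e:choice}
\beta\le\kappa,\qquad8u<\kappa,\qquad A(1+2\gamma)<2\pi\eta .
\end{equation}

For large $n$, Lemma~\ref{l:pairs} provides a $u$-pair $(p,q)$ with $|D(E,w)|<c$. We use the coordinates $(\xi,\zeta)=(8x_1,x_2/w)$ of its tube. Let $P'$ be the set of points of $P$ that lie in $\supp\psi$. By \eqref{e:D},
\begin{equation}\label{e:many}
\sum_{r\in P'}\psi_0(r)\ge\sum_{r\in P'}\psi(r)>\frac{\pi\Lambda}A=\frac1\beta .
\end{equation}
The points $p=(0,0)$ and $q=(\xi_q,0)$, where $0<\xi_q\le8u$, do not belong to $P'$.

Consider the ellipses
\[
B_\tau=\{\xi^2+(\zeta-\tau\xi)^2/\beta^2<1\},\qquad-1\le\tau\le1 .
\]
A point $(\xi,\zeta)\in\supp\psi$ lies in $B_\tau$ exactly when $|\tau-\zeta/\xi|<\beta\psi_0(\xi,\zeta)$. This interval of $\tau$ is contained in $[-1,1]$, because $|\zeta|+\beta\le|\xi|$. By \eqref{e:many},
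\[
\frac12\int_{-1}^1\#(P'\cap B_\tau)\,d\tau=\beta\sum_{r\in P'}\psi_0(r)>1 .
\]
So some $B_\tau$ contains two points $r,r'\in P'$.

The map $(\xi,\zeta)\mapsto(\xi,(\zeta-\tau\xi)/\beta)$ takes $B_\tau$ to the unit disc and $p$ to its centre. It takes $q$ to a point at distance at most $8u(1+1/\beta)=\gamma$ from the centre. In the new coordinates the triangles $prr'$, $qrr'$, $pqr$, $pqr'$ have areas at most $\frac12$, $\frac12+\gamma$, $\frac\gamma2$, $\frac\gamma2$. A unit of area in these coordinates corresponds to the area $w\beta/8=A/(\pi n)$ in $Q$. By \eqref{e:hull} and \eqref{e:choice},
\[
|\conv\{p,q,r,r'\}|\le\frac{A(1+2\gamma)}{2\pi n}<\frac\eta n .
\]
This contradicts $\Delta(P)\ge\eta/n$.
\end{proof}

\section{Proof of Theorem 2.2}

In each triangle $T\in\mathcal S(P,s)$ we fix a labelling $p,q,r$ of the vertices such that $pq$ is a longest side.

We first remove two groups of triangles. If $|T|\le b/n$, then $r$ lies in a rectangle of area $4b/n$ that is determined by $p,q$ and contains them. By Lemma~\ref{l:count}, given $p$ and $q$ there are at most $15/\eta$ choices of $r$. There is at most one choice with $n|T|<\eta/80$. By uniform distribution, the number of pairs $(p,q)$ is at most $Cs^2n^2$ for large $n$. Hence the triangles with $n|T|+\eps\ge\eta/80$ contribute at most $C\eta^{-2}$ to the left side of \eqref{e:tri}.

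Among the others, those with $\dist(p,\partial Q)\le s/\eps$ number at most $Cs^3n^2/\eps$ for large $n$. They contribute at most $Cs/\eps^2\le C$.

To each remaining triangle we assign the tube $E=(p,e,\ell)$, and we fix a common width $w$, by
\begin{equation}\label{e:tritube}
e=\frac{q-p}{|q-p|},\qquad\ell=\frac{\eta s}{20(n|T|+\eps)},\qquad w=\frac\eta{20ns}.
\end{equation}
Then $4s<\ell\le s/(20\eps)$ and $\dist(p,\partial Q)\ge2\ell$. Let $\T$ be the family of these tubes. We take $n$ so large that $w\le s$.

\begin{lemma}\label{l:void}
In the coordinates of the tube \eqref{e:tritube}, the rectangle $|x_1|\le4\ell$, $|x_2|\le4w$ contains no point of $P\setminus T$.
\end{lemma}

\begin{proof}
We have $p=(0,0)$, $q=(d,0)$ and $r=(r_1,h)$, where $s/2<d\le s$, $0\le r_1\le d$ and $|h|=2|T|/d\le4|T|/s$. For a point $x=(x_1,x_2)$, twice the areas of the triangles $pqx$, $prx$, $qrx$ are at most
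\[
s|x_2|,\qquad s|x_2|+|hx_1|,\qquad s|x_2|+|hx_1|+2|T|.
\]
If $x$ lies in the rectangle, then \eqref{e:hull} gives
\[
|\conv(T\cup\{x\})|\le3sw+\frac{8|T|\ell}s+|T|\le\Big(\frac3{20}+\frac8{20}+\frac1{80}\Big)\frac\eta n<\frac\eta n. \qedhere
\]
\end{proof}

Each tube is thus empty apart from its own triangle, while its centre is a point of $P$. This is why tubes of different lengths cannot accumulate in one place.

\begin{lemma}\label{l:overlap}
Let $f$ be a unit vector and $H\ge1$. To each tube of $\T$ with $\ell\ge Hs$ and $|e\cdot f^\perp|\le Hw/\ell$ assign the rectangle
\[
S_E=\{x:\ |(x-p)\cdot f|\le\ell/H,\ \ |(x-p)\cdot f^\perp|\le w\}.
\]
Then no point lies in more than six of these rectangles.
\end{lemma}

\begin{proof}
Among the tubes whose rectangles contain a given point, let $E_*=(p_*,e_*,\ell_*)$ be a longest one, and let $T_*$ be its triangle. Let $E=(p,e,\ell)$ be any of these tubes and put $y=p-p_*$. Then $|y\cdot f|\le2\ell_*/H$ and $|y\cdot f^\perp|\le2w$. It follows that
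\[
|y\cdot e_*|\le4\ell_*,\qquad|y\cdot e_*^\perp|\le\frac{2\ell_*}H\cdot\frac{Hw}{\ell_*}+2w=4w .
\]
By Lemma~\ref{l:void}, $p$ is one of the three vertices of $T_*$.

Given $p$, the vertex $q$ satisfies $|(q-p)\cdot f|\le s$ and $|(q-p)\cdot f^\perp|\le sHw/\ell\le w$. These inequalities define a rectangle that contains $p$ and has area $4sw<\eta/n$. So there are at most two choices of $q$. Finally, $p$ and $q$ determine $r$.
\end{proof}

\begin{lemma}\label{l:packed}
The family $\T$ is $(C,\,C\log(2/\eps))$-packed at width $w$.
\end{lemma}

\begin{proof}
Fix $E'\in\T$ and $K\ge1$, and use the coordinates of $E'$.

Consider first the tubes of $\T(E',K)$ with $\ell\ge Ks$. Apply Lemma~\ref{l:overlap} with $f=e'$ and $H=K$. The rectangles $S_E$ have area $4\ell w/K$ and lie in the region $|x_1|\le5\ell'$, $|x_2|\le2Kw$. Comparing areas, we find that the total length of these tubes is at most $CK^2\ell'$.

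Next consider the tubes of $\T(E',K)$ in one dyadic class $\lambda\le\ell<2\lambda$. Their directions make angles at most $\pi Kw/(2\lambda)$ with $\pm e'$. So they can be divided into $CK$ groups, in each of which $|e\cdot f^\perp|\le w/\ell$ for a common unit vector $f$. Apply Lemma~\ref{l:overlap} to one group with $H=1$. Since $|f\cdot e'^\perp|\le(K+1)w/\ell$, the rectangles $S_E$ lie in the region $|x_1|\le6\ell'$, $|x_2|\le4Kw$. They have area $4\ell w$, so the total length in the group is at most $CK\ell'$. The total length in the class is therefore at most $CK^2\ell'$.

The lengths smaller than $Ks$ lie between $4s$ and $s\min\{K,1/\eps\}$. They occupy at most $1+\log_2\min\{K,1/\eps\}$ dyadic classes. Altogether,
\[
\sum_{E\in\T(E',K)}\ell\le CK^2\ell'\big(1+\log\min\{K,1/\eps\}\big),
\]
which implies both bounds in \eqref{e:pack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
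Fix a smooth function $\psi$ such that
\begin{equation}\label{e:psi}
\supp\psi\subset(1/2,1)\times(-1,1),\qquad0\le\psi\le2,\qquad\int\psi=1 .
\end{equation}
The vertices of $T$ satisfy $0\le x_1\le s<\ell/2$. By Lemma~\ref{l:void}, $\psi_{E,w}$ vanishes on $P$, so $D(E,w)=-1$ for every $E\in\T$. In view of Lemma~\ref{l:packed}, Theorem~\ref{t:tubes} applies with $\ell_0=4s$, $\omega=\eta/(20s)$, $c=1$ and an absolute constant $M$. It gives
\[
\limsup_{n\to\infty}\frac1{n^2}\sum_T\frac{\eta s}{20(n|T|+\eps)}\le\frac{Cs^3}{\eta^3},
\]
where the sum is over the triangles that were not removed. Adding the two removed groups, we obtain \eqref{e:tri}.
\end{proof}

\section{Proof of Theorem 3.1}

Suppose the theorem is false. The event $\{X\ne\emptyset,\ \Delta(X)\ge\delta\}$ is $G$-invariant, and for some $\delta>0$ it has positive probability. We condition on it. By Lemma~\ref{l:count}, the number of points of $X$ in any bounded set is then bounded by a constant.

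Let $\mathcal I$ be the $\sigma$-field of translation-invariant events. Define the density $\rho=\rho(X)$ by
\[
\mathbb E[\#(X\cap B)\mid\mathcal I]=\rho\,|B|\qquad\text{for bounded Borel sets }B .
\]
Since $X\ne\emptyset$, we have $\rho>0$ almost surely. The group $G$ preserves $\mathcal I$ and area, so $\rho$ is $G$-invariant. After conditioning once more and dilating, we may assume that almost surely
\[
1<\rho<2,\qquad\Delta(X)\ge\eta,
\]
where $0<\eta\le1$ is a constant.

For integers $t\ge1$ put $P=Q\cap t^{-1}X$. By the ergodic theorem for point processes \cite[Sec.~12.2]{DV}, almost surely $t^{-2}\#(X\cap tR)\to\rho|R|$ for all axis-parallel rectangles $R\subset Q$ with rational vertices. Hence $t^2\le n\le2t^2$ for large $t$, and the sets $P$ almost surely form an $\eta$-sequence.

We describe an ordered triple $(p,q,r)$ of distinct points of $X$ by the parameters $(p,v,\tau,h)$, where
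\[
v=q-p,\qquad r-p=\tau v+h\,v^\perp/|v|^2 .
\]
The area of the triangle is $|h|/2$. The group $G$ acts simply transitively on the triples with a given $h\ne0$, and its Haar measure is $dp\,dv\,d\tau$. It acts transitively on the triples with $h=0$ and a given $\tau$, and the invariant measure there is $dp\,dv$. By uniqueness of invariant measures, the expected number of triples in a set of parameters is given by the measure
\begin{equation}\label{e:moment}
dp\,dv\,\big(d\tau\,\nu(dh)+m(d\tau)\,\delta_0(dh)\big),
\end{equation}
where $\nu$ is a measure on $\R\setminus\{0\}$ and $m$ is a measure on $\R$. Put $V(a)=\nu\{0<|h|\le a\}$. We shall obtain two incompatible bounds for $V(a)$.

\emph{Upper bound.} Let $0<\eps\le1/2$ and $s=\eps^2$. Put $Z_t=t^{-4}\sum(|h|+\eps)^{-1}$, where the sum is over the triples such that $p\in tQ_0$, $st/2<|v|\le st$, $|h|\le1$, and $pq$ is a longest side. The corresponding triangles $T\subset P$ satisfy $n|T|\le|h|$ for large $t$, and so they belong to $\mathcal S(P,s)$. Each of them is counted at most six times. By Theorem~\ref{t:tri}, $\limsup Z_t\le Cs^2\eta^{-4}$ almost surely. By Lemma~\ref{l:count}, $Z_t$ is bounded by a constant independent of $t$ and $X$. Fatou's lemma therefore gives $\limsup\mathbb EZ_t\le Cs^2\eta^{-4}$.

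For large $t$, the side $pq$ is longest whenever $1/4\le\tau\le3/4$ and $|h|\le1$. It is also longest whenever $0<\tau<1$ and $h=0$. By \eqref{e:moment},
\[
\int_{0<|h|\le1}\frac{\nu(dh)}{|h|+\eps}+\frac{m((0,1))}\eps\le C\eta^{-4}.
\]
Let $\eps\to0$. We find that $m((0,1))=0$. Every collinear triple can be ordered so that $0<\tau<1$, so almost surely there are none, and $m=0$. We also find that $\int_{0<|h|\le1}|h|^{-1}\nu(dh)<\infty$. Consequently
\begin{equation}\label{e:upper}
\frac{V(a)}a\le\int_{0<|h|\le a}\frac{\nu(dh)}{|h|}\longrightarrow0\qquad(a\to0).
\end{equation}

\emph{Lower bound.} Apply Lemma~\ref{l:pairs} with the function \eqref{e:psi}, with $c=1/2$, with any $0<a\le\eta/10$, and with a number $u\le\min\{c_1a^3,1/32\}$. Almost surely, for large $t$, at least $u^2n^2/2$ of the $u$-pairs $(p,q)$ satisfy $D(E,w)>-1/2$. For each of them the rectangle $1/16<x_1<1/8$, $|x_2|<w$ contains at least $a/(32u)$ points $r$ of $P$. These points differ from $p$ and $q$. This gives at least $uan^2/64\ge uat^4/64$ triples.

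After dilation by $t$, each of these triples satisfies
\[
p\in tQ,\qquad|v|\le ut,\qquad|\tau|\le\frac1{4u},\qquad|h|\le t^2uw\le a .
\]
By \eqref{e:moment} with $m=0$, the expected number of all triples with these properties is $\frac\pi2ut^4V(a)$. Fatou's lemma gives
\[
V(a)\ge\frac a{32\pi}\qquad(0<a\le\eta/10).
\]
This contradicts \eqref{e:upper} and completes the proof. \qed

\section{Additional remarks}

(i) We indicate what separates these results from a proof of \eqref{e:schmidt}. By Lemma~\ref{l:ud} and Corollary~\ref{c:tri}, it would suffice to show that $\vartheta(a)\ge ca$ for small $a$ in every $\eta$-sequence. Lemma~\ref{l:pairs} does produce triangles of area at most $a/n$. But their shortest side is only about $a^3$ times their diameter, and the count in Section~8 yields only a constant multiple of $a^4n^2$ of them.

For an invariant process, the shears parallel to $pq$ move the third vertex without changing the frequency of the triangle. This is the factor $d\tau$ in \eqref{e:moment}, and it turns the lopsided triangles into the required number of triangles with comparable sides. We have no substitute for this step for an arbitrary finite set.

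(ii) Let $\Delta_n^{(k)}$ be the analogue of $\Delta_n$ for convex hulls of $k\ge5$ points; cf.\ \cite{GR,L}. Our proof of Lemma~\ref{l:pairs} is specific to four points, but the averaging over ellipses can be carried out around a single point $p\in P\cap Q_0$.

Lemma~\ref{l:ud} holds for every $k$ with the same proof. Take any tube of length $1/8$ centred at $p$ and the fixed width $w=1/8$. Then $D(E,w)\to0$ by uniform distribution alone, and $\beta\to0$. For any $A>k-2$, choose $\psi$ as in Section~6 with $\int\psi>\pi(k-2)/A$. The same averaging gives an ellipse of area $A/n$ centred at $p$ that contains $k-1$ further points.

The convex hull of the centre and $j\ge4$ points of the unit disc is a union of at most $j$ triangles with a common vertex at the centre. By concavity of the sine, its area is at most $\frac j2\sin\frac{2\pi}j$. Hence
\[
\limsup_{n\to\infty}n\Delta_n^{(k)}\le\frac{(k-1)(k-2)}{2\pi}\sin\frac{2\pi}{k-1}<k-2 .
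\]
We do not know whether Theorem~\ref{t:inv} holds for five or more points.

\begin{thebibliography}{99}

\bibitem{CPZ1} A.~Cohen, C.~Pohoata, D.~Zakharov, \emph{A new upper bound for the Heilbronn triangle problem}, arXiv:2305.18253.

\bibitem{CPZ2} A.~Cohen, C.~Pohoata, D.~Zakharov, \emph{Lower bounds for incidences}, Invent. Math. {\bf240} (2025).

\bibitem{DV} D.~J.~Daley, D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed., Springer, 2008.

\bibitem{GR} R.~Gajjala, J.~Ravi, \emph{Improved upper bounds for the Heilbronn's problem for $k$-gons}, arXiv:2405.12945.

\bibitem{GSW} L.~Guth, N.~Solomon, H.~Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. {\bf29} (2019), 1844--1863.

\bibitem{HS} P.~Hajnal, E.~Szemer\'edi, \emph{Two geometrical applications of the semi-random method}, in: New Trends in Intuitive Geometry, Springer, 2018.

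\bibitem{KPS} J.~Koml\'os, J.~Pintz, E.~Szemer\'edi, \emph{On Heilbronn's triangle problem}, J. London Math. Soc. (2) {\bf24} (1981), 385--396.

\bibitem{LT} M.~Lacey, C.~Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. {\bf7} (2000), 361--370.

\bibitem{L} H.~Lefmann, \emph{Distributions of points in the unit square and large $k$-gons}, European J. Combin. {\bf29} (2008), 946--965.

\bibitem{MS} J.~Marklof, A.~Str\"ombergsson, \emph{Free path lengths in quasicrystals}, Comm. Math. Phys. {\bf330} (2014), 723--755.

\bibitem{R1} K.~F.~Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc. {\bf26} (1951), 198--204.

\bibitem{R2} K.~F.~Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. (3) {\bf25} (1972), 193--212.

\bibitem{S} W.~M.~Schmidt, \emph{On a problem of Heilbronn}, J. London Math. Soc. (2) {\bf4} (1972), 545--550.

\bibitem{SS} M.~Simonovits, E.~Szemer\'edi, \emph{Embedding graphs into larger graphs: results, methods, and problems}, arXiv:1912.02068.

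\bibitem{SSW} O.~Solan, Y.~Solomon, B.~Weiss, \emph{On problems of Danzer and Gowers and dynamics on the space of closed subsets of $\R^d$}, Int. Math. Res. Not. (2017), no.~21, 6584--6598.

\end{thebibliography}

\end{document}
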